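\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\bO}{\mathbf O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GCD}{GCD}

\begin{document}
\title[Connectedness and homotopy groups]
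{Connectedness and homotopy groups of moduli spaces of coherent systems on algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be any smooth projective curve of genus $g\ge2$. We consider the moduli spaces of $\alpha$-stable coherent systems on $C$ of rank $n$ and degree $d$ with $k\le n$ sections. Bradlow, Garc\'{\i}a-Prada, Mercat, Mu\~noz and Newstead showed that these are irreducible when $\alpha$ exceeds a certain threshold. We compute the threshold exactly. For every $\alpha$, we prove that each irreducible component meets the distinguished one, so that the moduli space is connected. The same holds for the Brill--Noether loci with $k\le n$. We show also that the projective moduli space has fundamental group $H_1(C,\ZZ)$ for every $\alpha$. Finally, we prove the conjecture of the same authors on the second homotopy group, except for one family in genus $2$, where we show it to be false.
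\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Fix a smooth projective curve $C$ of genus $g\ge2$. By a coherent system of type $(n,d,k)$ we mean a vector bundle $E$ on $C$ of rank $n$ and degree $d$ together with a $k$-dimensional subspace $V\subset H^0(E)$. Its $\alpha$-slope is $(d+\alpha k)/n$, and it is $\alpha$-stable ($\alpha$-semistable) if all proper subsystems have smaller (no larger) $\alpha$-slope. We write $G(\alpha)=G(\alpha;n,d,k)$ for the moduli space of $\alpha$-stable systems and $\widetilde G(\alpha)$ for the projective moduli space of $\alpha$-semistable ones \cite{KN}. These spaces change only at finitely many critical values of $\alpha$, and they coincide if $\GCD(n,d,k)=1$ and $\alpha$ is not critical. The Brill--Noether locus $B(n,d,k)$ consists of the stable bundles of rank $n$ and degree $d$ with $h^0\ge k$.

Our starting point is the main theorem of \cite{BGMMN}, which we recall first.

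\begin{definition}
A coherent system is {\em injective} if $V\otimes\cO\to E$ is an injective map of sheaves. We denote by $U(\alpha)\subset G(\alpha)$ the open set of injective systems. For $k\le n$, $\alpha_I\ge0$ is the least critical value beyond which all $\alpha$-semistable systems are injective ($0$ counts as critical).
\end{definition}

\begin{proposition}[{\cite[Theorem A]{BGMMN}}]\label{p:old}
Let $n\ge2$ and $0<k\le n$. Then $G(\alpha)\ne\emptyset$ exactly when
\begin{equation}\label{e:cond}
\alpha>0,\quad (n-k)\alpha<d,\quad k\le n+\tfrac1g(d-n),\quad (n,d,k)\ne(n,n,n).
\end{equation}
In this case $U(\alpha)$ is non-empty, smooth and irreducible of the expected dimension, $(n-k)\alpha_I<d$, and
$$\alpha_I\le\max\left\{\frac{(k-1)(d-n)-n\min\{k-1,g\}}{k(n-k+1)},0\right\}.$$
\end{proposition}

Thus $G(\alpha)$ is irreducible for $\alpha>\alpha_I$. For smaller $\alpha$, irreducibility is known when $d\le2n$ \cite{BGMMN2} and, on Petri curves, when $k\le3$ \cite{BGMN}. It fails in general, already for $n=k=2$ (see \cite{Te,CFK} and Remark \ref{r:sharp}). The natural substitute is connectedness, which for $n=1$ is the subject of the theorem of Fulton and Lazarsfeld \cite{FL}. In higher rank it is raised in Newstead's list of open problems \cite[Questions 2.2 and 2.7]{N}.

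We begin by replacing the bound on $\alpha_I$ by an equality. Let $\gamma_l$ be the least degree of a line bundle on $C$ with $h^0\ge l+1$.

\medskip\noindent{\bf Theorem A [Theorem \ref{t:alphaI}]}
{\it For $0<k\le n$,
$$\alpha_I=\max\left\{0,\ \max_{1\le l<k}\frac{ld-n\gamma_l}{n+l(n-k)}\right\}.$$}

This equals the earlier bound when $C$ is hyperelliptic. On a general curve one has $\gamma_l=l+g-\lfloor g/(l+1)\rfloor$; an improvement in this case was anticipated in \cite[Remark 2.8]{BGMMN}.

Our two principal results hold on every curve and in the whole range of $\alpha$.

\medskip\noindent{\bf Theorem B [Theorem \ref{t:conn}]}
{\it Let $n\ge2$ and $0<k\le n$, and assume \eqref{e:cond}. Then every irreducible component of $G(\alpha)$ meets the closure of $U(\alpha)$ in $G(\alpha)$. In particular, $G(\alpha)$ is connected. Every non-empty Brill--Noether locus $B(n,d,k)$ with $k\le n$ is also connected.}

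\medskip\noindent{\bf Theorem C [Theorem \ref{t:pi1}]}
{\it Under the same hypotheses, the determinant map to the Jacobian $J^d$ induces an isomorphism
$$\pi_1(\widetilde G(\alpha))\cong H_1(C,\ZZ).$$}

The hypothesis $k\le n$ in Theorem B cannot be weakened in any rank (Remark \ref{r:sharp}).

In \cite[Theorem C]{BGMMN}, the groups $\pi_1$ and $\Pic$ of $G(\alpha)$ are computed for $k<n$ and $\alpha>\frac{d-n}{n-k}$, a range in which $G(\alpha)$ is smooth. The case $g=2$, $k=n-2$, $d$ even is excluded, and $\pi_2$ is in general found only up to an extension. Put $q=\GCD(n,d,k)$. For $0<k\le n-2$, it is conjectured in \cite[Remark 7.13]{BGMMN} that $\pi_2\cong\ZZ\times\ZZ\times\ZZ_q$, with one factor $\ZZ$ omitted if $k=n+\frac1g(d-n)$. We decide this in the larger range $\alpha>\alpha_I$.

\medskip\noindent{\bf Theorem D [Theorem \ref{t:pi2} and Proposition \ref{p:kummer}]}
{\it Let $0<k\le n-2$ and assume \eqref{e:cond}.
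\begin{itemize}
\item[(a)] If $k<n+\frac1g(d-n)$, then $\pi_1(U(\alpha))\cong H_1(C,\ZZ)$ and
$$\pi_2(U(\alpha))\cong\ZZ\times\ZZ\times\ZZ_q,\qquad \Pic U(\alpha)\cong\Pic J^d\times\ZZ\times\ZZ.$$
In particular, this holds for $G(\alpha)$ whenever $\alpha>\alpha_I$.
\item[(b)] If $k=n+\frac1g(d-n)$, $g=2$, $k=n-2$ and $d$ is even, then $\pi_2(G(\alpha))$ has rank at least $6$, contrary to the conjecture.
\end{itemize}}

In the other cases with $k=n+\frac1g(d-n)$, the conjecture is already contained in \cite[Theorem C]{BGMMN}. For $\alpha\le\alpha_I$, we do not determine $\pi_2$ or $\Pic$ of the whole of $G(\alpha)$, nor $\pi_1(G(\alpha))$ when $G(\alpha)\ne\widetilde G(\alpha)$.

The paper is arranged as follows. Section \ref{s:inj} fixes notation and proves Theorem A. In sections \ref{s:count} and \ref{s:stab} we give a criterion (the Stability Lemma) for a prescribed, possibly very unstable, system to embed in a stable one. It is in the spirit of the results of Mercat \cite[Th\'eor\`eme A.5]{M2} and Russo and Teixidor \cite{RT} on general elementary transformations and extensions. In section \ref{s:conn} we apply it to the direct sum of the image and the kernel of the evaluation map, and obtain Theorem B. Section \ref{s:flip} proves Theorem C by means of flips, as in \cite{Th,BGMN}. We use generic parabolic weights to simplify the walls, a device familiar from \cite{BoH,Mo}. Section \ref{s:pic} proves Theorem D. The topological part of that proof follows the approach of \cite{AB,DU} and, for $k=1$, \cite{BD}.

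The ground field is $\CC$ throughout, and no generality assumption is made on $C$.

\section{The injective range}\label{s:inj}

We work in the abelian category of {\em systems} $X=(E_X,V_X)$, where $E_X$ is a coherent sheaf and $V_X$ is a finite-dimensional vector space with a linear map to $H^0(E_X)$ \cite{KN}. The type of $X$ is written $(n_X,d_X,k_X)$. A sheaf $R$ is identified with $(R,0)$, and then $\Ext^1(R,X)=\Ext^1(R,E_X)$. The system $\bO=(\cO,H^0(\cO))$ is projective, since $\Hom(\bO,X)=V_X$. We write $\hom=\dim\Hom$.

Given $(n,d,k)$ and $\alpha>0$, put
$$\tau=\frac{d+\alpha k}n,\qquad\sigma=\tau-\alpha,\qquad\theta(X)=d_X+\alpha k_X-\tau n_X.$$
A non-zero system of rank $0$ has $\theta>0$. Let $\mu^+(X)$ be the maximum of $\theta(Y)/n_Y$ over the non-zero subobjects $Y\subset X$. This is $+\infty$ unless $X$ is a coherent system, and we set $\mu^+(0)=-\infty$.

If $\theta(X)=0$, then $X$ is $\alpha$-semistable exactly when $\mu^+(X)\le0$. The equation $\theta(X)=0$ reads $d_X=\sigma n_X+\alpha(n_X-k_X)$. Hence Proposition \ref{p:old} and the existence of stable bundles give:
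\begin{equation}\label{e:exist}
\begin{gathered}
\text{if $\sigma>1$, there are $\alpha$-stable systems of each type}\\
\text{with $\theta(X)=0$ and $0\le k_X<n_X$.}
\end{gathered}
\end{equation}

A semistable bundle $E$ of slope $\mu$ satisfies
\begin{equation}\label{e:cliff}
\frac{h^0(E)}{\rk E}\le\max\left\{0,\frac\mu2+1,\mu+1-g\right\},\qquad
\frac{h^0(E)}{\rk E}\le\max\{1,\mu\}.
\end{equation}
The first inequality combines Clifford's Theorem \cite[Theorem 2.1]{BGN} with Riemann--Roch. It implies the second unless $0<\mu<2$, and in that range $h^0(E)/\rk E\le1+(\mu-1)/g$ by \cite{BGN,M1}.

We write $\mu_{\max}$, $\mu_{\min}$ for the extreme Harder--Narasimhan slopes of a bundle. We call a bundle $N$ {\em mild} if $N=0$ or $\mu_{\max}(N^*)<2g-2$.

\begin{lemma}\label{l:gen}
Let $N$ be a subbundle of a trivial bundle $W\otimes\cO$, with $h^0(N)=0$. Then $(W\otimes\bO)/N\cong F\oplus\bO^s$ with $h^0(E_F^*)=0$, and $F\ne0$ if $N\ne0$. Moreover:
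\begin{itemize}
\item[(i)] a quotient coherent system of $F$ of rank $l>0$ has at least $l+1$ sections and degree at least $\gamma_l\ge l+1$;
\item[(ii)] if $N$ is mild, then $2n_F\le d_F=\deg N^*\le(2g-2)\rk N$.
\end{itemize}
\end{lemma}

\pf The decomposition and (i) are as in the proof of \cite[Lemma 2.4]{BGMMN}. A non-zero map from a generated bundle to $\cO$ is split by one of the generating sections, which gives the decomposition. A quotient bundle $Q$ of $E_F$ is generated and has $h^0(Q^*)=0$. It therefore needs at least $l+1$ generators, and $l+1$ general ones suffice. Dualising $0\to\det Q^*\to\cO^{l+1}\to Q\to0$ gives $h^0(\det Q)\ge l+1$.

For (ii), the sequence $0\to E_F^*\oplus\cO^s\to W^*\otimes\cO\to N^*\to0$ gives $n_F+\rk N\le h^0(N^*)$. All slopes of $N^*$ lie in $[0,2g-2]$, so $h^0(N^*)\le\frac12\deg N^*+\rk N$. \qed

\medskip
For a coherent system $B$, we may take $N$ to be the kernel of the evaluation map. We then call $F\oplus\bO^s\subset B$ the {\em generated part} of $B$. If $\mu^+(B)\le0$ and $F\ne0$, the inequalities $\theta(F)\le0$ and $k_F>n_F$ give
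\begin{equation}\label{e:sigma}
n_F<d_F<\sigma n_F.
\end{equation}

\begin{lemma}\label{l:k}
If $\sigma>1$, $B\ne0$ and $\mu^+(B)\le0$, then $k_B<\sigma n_B$.
\end{lemma}

\pf All slopes of $E_F$ exceed $1$, so $k_F\le d_F$ by \eqref{e:cliff}. Now use $k_B=k_F+s$, $n_B\ge n_F+s$ and \eqref{e:sigma}. \qed

\begin{theorem}\label{t:alphaI}
Let $0<k\le n$ and $a_l=\frac{ld-n\gamma_l}{n+l(n-k)}$. Then $\alpha_I=\max\{0,a_1,\dots,a_{k-1}\}$.
\end{theorem}

\pf We have
\begin{equation}\label{e:al}
\gamma_l+\alpha(l+1)-\tau l=\frac{n+l(n-k)}n\,(\alpha-a_l).
\end{equation}
The generated part of a non-injective $\alpha$-semistable system has $1\le n_F<k$ and $\theta(F)\le0$. By Lemma \ref{l:gen}(i) and \eqref{e:al}, $\alpha\le a_{n_F}$.

Conversely, suppose that the maximum is $a_l>0$, and take $\alpha=a_l$. Let $L$ have degree $\gamma_l$ and $h^0(L)\ge l+1$. By minimality, $L$ is generated and $h^0(L)=l+1$. The system $F=(H^0(L)^*\otimes\bO)/L^*$ has type $(l,\gamma_l,l+1)$ and $h^0(E_F^*)=0$. By \eqref{e:al}, $\theta(F)=0$. Since $\alpha\ge a_j$ for $j\le l$, Lemma \ref{l:gen}(i) and \eqref{e:al} show that all quotients of $F$ have $\theta\ge0$. So $F$ is $\alpha$-semistable.

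By \eqref{e:sigma}, $\sigma>1$, and \eqref{e:exist} provides an $\alpha$-stable system $X$ of type $(n-l,d-\gamma_l,k-l-1)$. Then $F\oplus X$ is $\alpha$-semistable and not injective. As $\frac{l+1}l\ne\frac kn$, the value $a_l$ is critical. \qed

\section{Dimension counts}\label{s:count}

\begin{definition}
A system $P$ has {\em weight} $c$ if $\theta(P)\le0$ and, for all systems $B$,
\begin{itemize}
\item[(W1)] $\mu^+(B)\le0$ implies $\hom(P,B)\le n_B(-\theta(P)-c\,n_P)$;
\item[(W2)] $\mu^+(B)<c$ implies $\hom(P,B)=0$ or $\hom(P,B)<-n_B\,\theta(P)$.
\end{itemize}
\end{definition}

A system may have several weights. An extension of two systems of weight $c$ has weight $c$.

\begin{lemma}\label{l:wt}
{\rm(i)} Every system with $\mu^+\le0$ has weight $-1$.

{\rm(ii)} A bundle $N$ with $\mu_{\max}(N)\le-\nu$ has weight $c$ whenever
$$0\le c\le\min\left\{\tfrac12(\tau+\nu)-1,\ g-1\right\}.$$

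{\rm(iii)} If $\sigma>1$, every subobject of $\bO^s$ has weight $0$.
\end{lemma}

\pf (i) We may assume that $P$ is $\alpha$-semistable, with $\theta(P)=-un_P$ and $u\ge0$. For $x\in C$ and $j\ge0$, the system $P(jx)=(E_P(jx),V_P)$ is $\alpha$-semistable with $\theta/\rk=j-u$. A morphism $P\to B$ vanishing to order $j$ at $x$ extends to $P(jx)$, so it is zero if $j-u>\mu^+(B)$. In that case $\hom(P,B)\le jn_Pn_B$. For (W1), take $j=\lfloor u\rfloor+1$. For (W2), take the least $j\ge0$ with $j-u\ge-1$; then $j=0$ or $j<u$.

(ii) We may assume that $N$ is semistable. Put $y=\tau-\mu(N)$, so that $\theta(N)=-y\rk N$ and $c\le\min\{\frac y2-1,g-1\}$. If $\mu^+(B)\le0$, then $\mu_{\max}(N^*\otimes E_B)\le y$. The first inequality of \eqref{e:cliff} gives $\hom(N,B)\le(y-c)n_B\rk N$. If $B\ne0$ and $\mu^+(B)<c$, then $\mu_{\max}(N^*\otimes E_B)<y+c$. The same inequality gives $\hom(N,B)<yn_B\rk N$.

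(iii) Such a subobject is an extension of a bundle $N$ with $\mu_{\max}(N)\le0$ by copies of $\bO$. For $\bO$, use Lemma \ref{l:k}. For $N$, argue as in (ii) with the second inequality of \eqref{e:cliff}, noting that $y\ge\tau>1$. \qed

\medskip
Now fix real numbers $c_1\le\dots\le c_p\le c_{p+1}=g-1$. For a system with a filtration $0=X_0\subset X_1\subset\dots\subset X_{p+1}=X$, put
$$w(X)=\sum_{j=1}^{p+1}c_j\rk(X_j/X_{j-1}).$$
Subobjects and quotients carry induced filtrations, for which $w$ is additive.

Let $Y$ and $X$ be filtered systems such that $R=Y/Y_p$ is a sheaf, of rank $\rho$ say. Let $T\subset\Hom(Y_p,X)$ consist of the morphisms taking $Y_j$ into $X_j$ for all $j\le p$. The connecting homomorphism restricts to a map
$$\partial_{Y,X}:T\longrightarrow\Ext^1(R,E_X).$$
For any system $B$, Riemann--Roch gives
\begin{equation}\label{e:rr}
\dim\Ext^1(R,E_B)\ge n_B\,\theta(R)+\rho\bigl(n_B(g-1)-\theta(B)+\alpha k_B\bigr).
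\end{equation}

\begin{proposition}\label{p:key}
Suppose that $Y_j/Y_{j-1}$ has weight $c_j$ for $j\le p$, that $R\ne0$ and $\theta(Y)\ge0$, and that $X\ne0$ and $\mu^+(X)\le0$. Then
\begin{itemize}
\item[(i)] $\dim\coker\partial_{Y,X}\ge n_Xw(Y)+\rho\alpha k_X$;
\item[(ii)] if $w(X)>0$, then $\partial_{Y,X}$ is not surjective.
\end{itemize}
\end{proposition}

\pf Note that $\theta(R)\ge-\theta(Y_p)\ge0$. By (W1), $\dim T\le n_X(-\theta(Y_p)-w(Y_p))$. Subtracting this from \eqref{e:rr} with $B=X$ gives (i).

For (ii), the function $\theta-w$ on the quotients of $X$ takes a discrete set of values, is bounded below, and is negative at $X$. Choose a quotient $B$ which minimises it and, subject to this, has least rank. Then $n_B>0$.

Let $B'\subset B$ be non-zero. Comparing $B$ with $B/B'$ gives $\theta(B')\le w(B')$. So $B'$ has positive rank, and the choice of $n_B$ makes the inequality strict. If $B'\subset B_j$, then $w(B')\le c_jn_{B'}$. Therefore
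$$\mu^+(B_j)<c_j\quad(j\le p),\qquad\theta(B)<(g-1)n_B.$$

Suppose that $\partial_{Y,X}$ is surjective. Then so is its composite with $\Ext^1(R,E_X)\to\Ext^1(R,E_B)$. This composite factors through the space of filtered morphisms $Y_p\to B$, so
$$\dim\Ext^1(R,E_B)\le\sum_{j\le p}\hom(Y_j/Y_{j-1},B_j).$$
By (W2), the right-hand side is either $0$ or less than $-n_B\theta(Y_p)\le n_B\theta(R)$. By \eqref{e:rr}, the left-hand side is at least $n_B\theta(R)$. It is also positive: if $\rho>0$ the second term in \eqref{e:rr} is positive, and if $\rho=0$ the first one is. This is a contradiction. \qed

\section{The Stability Lemma}\label{s:stab}

Let $A$ be a coherent system with $k_A=k$ and $n_A\le n$. Denote by $\cX(A)$ the stack of injective sheaf maps $E_A\to E$, where $E$ is a bundle of rank $n$ and degree $d$. A point of $\cX(A)$ gives an exact sequence
$$0\longrightarrow A\longrightarrow X=(E,V_A)\longrightarrow Q\longrightarrow0$$
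with $Q$ a sheaf and $\theta(X)=0$. The stack of sheaves on $C$ of fixed rank and degree is smooth and irreducible, and the extensions by $E_A$ form a vector bundle stack over it. Since $\cX(A)$ is open in the latter, it is smooth and irreducible (or empty). Its tangent space is $\Ext^1(Q,E)$.

Suppose that $A$ has a filtration $0=A_0\subset\dots\subset A_p=A$. We filter $X$ by $X_j=A_j$ for $j\le p$. Call a subobject $Y\subset X$ {\em bad} if $n_Y<n$, $\theta(Y)\ge0$ and $Y\not\subset A$.

\begin{lemma}\label{l:codim}
Let $\Sigma\subset\cX(A)$ be an irreducible locally closed substack, all of whose points have bad subobjects. Then there are $X\in\Sigma$ and a bad $Y\subset X$ such that $\mu^+(X/Y)\le0$ and
$$\codim\Sigma\ge\dim\coker\partial_{Y,X/Y}.$$
\end{lemma}

\pf A bad subobject with maximal $\theta$ satisfies $\mu^+(X/Y)\le0$. Indeed, maximality deals with the subobjects of $X/Y$ of smaller rank, and those of full rank have $\theta\le\theta(X/Y)\le0$.

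Work in a smooth chart. The pairs $(X,Y)$ with $X\in\Sigma$, $Y$ bad and $\mu^+(X/Y)\le0$ are parametrised by countably many varieties. One of these, say $S$, dominates a component of $\Sigma$ in the chart. After shrinking $S$, we may assume that it is smooth over the smooth part of $\Sigma_{\rm red}$, and that the $Y_j=Y\cap A_j$ form flat families of subobjects of the $A_j$.

A tangent vector to $S$ gives a class $\kappa\in\Ext^1(Q,E)$, and these classes fill a subspace of codimension at most $\codim\Sigma$. It also gives compatible first order deformations of the $Y_j\subset A_j$, that is, an element $u\in T$. Put $R=Y/Y_p\subset Q$. We claim that the surjection
$$\Ext^1(Q,E)\longrightarrow\Ext^1(R,E_{X/Y})$$
takes $\kappa$ to $\pm\partial(u)$. This will prove the lemma.

The deformation consists of an extension $0\to E\to\widetilde E\to E\to0$ and a lifting $E_A\to\widetilde E$, and $\kappa$ is the class of $\widetilde E/E_A$. Pull $\widetilde E$ back to $E_Y$ and push it out to $E_{X/Y}$. The deformation of $Y$ splits the result as $E_{X/Y}\oplus E_Y$. The lifting of $E_{Y_p}$ then has components $\pm u$ and the inclusion. Its cokernel is the extension $\pm\partial(u)$, as claimed. \qed

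\begin{lemma}[Stability Lemma]\label{l:stab}
Suppose that $\theta(A)<0$, that every subobject of $A_j/A_{j-1}$ has weight $c_j$, where $c_1\le\dots\le c_p\le g-1$, and that
$$\sum_{j\le p}c_j\rk(A_j/A_{j-1})+(g-1)(n-n_A)>0.$$
Then there is $X\in\cX(A)$ in which every subobject of rank less than $n$ with $\theta\ge0$ is contained in $A$.
\end{lemma}

\pf The stack $\cX(A)$ is non-empty, since $n_A=n$ implies $d_A<d$. If the assertion fails, Lemma \ref{l:codim} applies with $\Sigma=\cX(A)$. It gives $Y\subset X$ with $\partial_{Y,X/Y}$ surjective. The two parts of Proposition \ref{p:key} then give $w(Y)\le0$ and $w(X/Y)\le0$. But $w(X)>0$ by hypothesis. \qed

\section{Connectedness}\label{s:conn}

We work in slightly greater generality than Theorem B requires, with a view to section \ref{s:flip}. Let $A\subset W\otimes\bO$ be a subobject such that $E_A$ is a subbundle, $n_A\le n$ and $k_A=k\ge0$. Let $\cH(A)$ be the stack of sheaf maps $\phi:E_A\to E$, injective on global sections, such that $X=(E,V_A)$ is $\alpha$-semistable of type $(n,d,k)$.

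For a point of $\cH(A)$, write $N=\ker\phi$ and $I=A/N\subset X$. The points with a given kernel $N$ form an open substack of $\cX(I)$, and so an irreducible set. In particular, the locus where $\phi$ is injective is irreducible.

\begin{lemma}\label{l:deform}
Let $M=N/N'$ be a quotient bundle of $N$. If $I\to X$ extends to an injection $I\oplus M\to X$, then $\phi$ is a limit of points of $\cH(A)$ with kernel $N'$.
\end{lemma}

\pf Push out $0\to M\to E_A/N'\to E_I\to0$ along multiplication by $t\in\CC$ on $M$. This gives a family of bundles $J_t$ with maps $E_A\to J_t$. For $t\ne0$ the kernel is $N'$, and for $t=0$ the map is $E_A\to E_I\subset J_0=E_I\oplus M$. The class of $E$ in $\Ext^1(E/J_0,J_0)$ extends to a family of classes in $\Ext^1(E/J_0,J_t)$, since $\Ext^2$ vanishes on $C$. We obtain a deformation $E_A\to J_t\subset E_t$ of $\phi$, and the conditions defining $\cH(A)$ are open. \qed

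\begin{proposition}\label{p:meet}
Let $\phi$ be a general point of an irreducible component $Z$ of $\cH(A)$.
\begin{itemize}
\item[(i)] If $\sigma>1$, then $N$ is mild.
\item[(ii)] If $\sigma>2$ and $N\ne0$, there is $\phi^\flat\in Z$ with kernel $N$ which is a limit of injective maps. It can be chosen so that, in the corresponding system $X^\flat$, every subobject of rank less than $n$ with $\theta\ge0$ lies in $I$. In particular, $X^\flat$ is $\alpha$-stable if $X$ is.
\end{itemize}
\end{proposition}

\pf We take $\phi$ to lie on no other component and to have the largest rank occurring on $Z$.

(i) We have $\mu_{\min}(E)>1$. Otherwise $E$ has a semistable quotient of slope at most $1$, and by \eqref{e:cliff} the corresponding quotient of $X$ has $\theta/\rk\le1-\sigma<0$.

If $N$ is not mild, it has a semistable quotient bundle $M$ with $\mu(M^*)\ge2g-2$. Then $\mu_{\min}(M^*\otimes E)>2g-1$, so $M^*\otimes E$ is generated. As $n_I+\rk M\le n$, some map $M\to E$ makes $I\oplus M\to X$ injective. By Lemma \ref{l:deform}, $\phi$ is a limit of maps of larger rank, contrary to its choice.

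(ii) By Lemma \ref{l:gen}, $I\subset(W\otimes\bO)/N=F\oplus\bO^s$ with $2n_F\le\deg N^*$. Let $N_1\subset\dots\subset N_r=N$ be the Harder--Narasimhan filtration, with slopes $-\nu_j$. By (i), $0\le\nu_1<\dots<\nu_r<2g-2$. Filter $I\oplus N$ by
$$I\cap F\ \subset\ I\ \subset\ I\oplus N_1\ \subset\ \dots\ \subset\ I\oplus N_r,$$
and give the successive quotients the numbers
$$-1,\quad0,\quad\tfrac12\nu_1+\varepsilon,\quad\dots,\quad\tfrac12\nu_r+\varepsilon.$$
We have $\mu^+(I)\le0$ and $\tau>\sigma>2$. So, for small $\varepsilon>0$, Lemma \ref{l:wt} shows that all subobjects of these quotients have the indicated weights. The sum in the Stability Lemma is at least
$$-n_F+\tfrac12\deg N^*+\varepsilon\rk N>0.$$

Let $X^\flat\supset I\oplus N$ be the system given by that lemma. A subobject of $I\oplus N$ with $\theta\ge0$ lies in $I$, since $\mu^+(I)\le0$ and $\mu^+(N)<0$. So $X^\flat$ has the stated property, and is $\alpha$-semistable. The map $\phi^\flat:E_A\to E_I\subset E^\flat$ has kernel $N$, and therefore lies in $Z$. It is a limit of injective maps by Lemma \ref{l:deform} with $M=N$. \qed

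\begin{theorem}\label{t:conn}
Let $0<k\le n$ and $\alpha>0$.
\begin{itemize}
\item[(i)] Every irreducible component of $G(\alpha)$ meets $\overline{U(\alpha)}$. Hence $G(\alpha)$ is connected if it is non-empty.
\item[(ii)] If $\sigma\le2$, the stack of $\alpha$-semistable systems of type $(n,d,k)$ is irreducible or empty.
\item[(iii)] $B(n,d,k)$ is connected if it is non-empty.
\end{itemize}
\end{theorem}

\pf Take $A=\bO^k$, so that $\cH(A)$ parametrises $\alpha$-semistable systems with a basis of $V$. Suppose that $N\ne0$ at the general point of some component. By \eqref{e:sigma}, $\sigma>1$, so $N$ is mild. Then Lemma \ref{l:gen}(ii) and \eqref{e:sigma} give $\sigma>2$. This proves (ii), and (i) follows from Proposition \ref{p:meet}(ii).

For (iii), use the type $(n,d,0)$ and $A=(\cO^k,0)$. Now $\tau=d/n$, and $\alpha$-stability is ordinary stability. Choose $\alpha$ so small that $\tau>j$ implies $\sigma>j$ for $j=1,2$. The stable part of $\cH(A)$ maps onto $B(n,d,k)$. Suppose that $N\ne0$ at the general point of one of its components. Then $E_F$ is a non-zero subsheaf of $E$ of rank less than $n$, so $\tau>d_F/n_F$. As before, this gives first $\sigma>1$ and then $\sigma>2$. By Proposition \ref{p:meet}(ii), the stable part of $\cH(A)$ is connected. \qed

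\begin{remark}\label{r:sharp}
(i) Connectedness cannot be strengthened to irreducibility. The following example is of the kind found in \cite{Te,CFK}. Let $C$ be hyperelliptic, with pencil $H$. Take the type $(2,d,2)$ with $5\le d\le2g-3$, and any $\alpha$ with $0<\alpha<\alpha_I=\frac{d-4}2$. The Stability Lemma applies to $A=(H,H^0(H))$ with $p=1$ and $c_1=-1$. It gives a family of non-injective points of $G(\alpha)$ of dimension $2g+d-6$, while $\dim U(\alpha)=2d-3\le 2g+d-6$.

(ii) Connectedness fails for $k=n+1$. On a Petri curve of genus $2n+2$ and for large $\alpha$, the space $G(\alpha;n,3n,n+1)$ consists of $\frac1{n+2}\binom{2n+2}{n+1}$ points \cite[Theorem 5.11]{BGMN}.
\end{remark}

\section{Flips and the fundamental group}\label{s:flip}

Call a map {\em $1$-connected} if it is bijective on $\pi_0$ and surjective on $\pi_1$ at every base point. We use three facts about complex projective varieties, which may be reducible.
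\begin{itemize}
\item[(T1)] A surjective morphism with connected fibres is $1$-connected. It is an isomorphism on $\pi_1$ if the fibres are simply connected \cite{Sm}.
\item[(T2)] Let $P=P'\cup Z$ with $P'$, $Z$ closed subvarieties. If $P'\cap Z\to Z$ is $1$-connected, then so is $P'\to P$ (van Kampen).
\item[(T3)] A surjective morphism of smooth irreducible varieties with rationally connected general fibre is an isomorphism on $\pi_1$ \cite[Theorem 5.2]{Ko}.
\end{itemize}

In this section $\alpha$ is rational. Fix $x_0\in C$ and three strictly decreasing sequences of $n$ rational numbers, the {\em parabolic weights}. A {\em flagged system} is an $\alpha$-semistable system of type $(n,d,k)$ with three full flags in $E_{x_0}$. The $i$-dimensional member of each flag carries the $i$th term of the corresponding sequence. A subquotient $Y$ with $\theta(Y)=0$ inherits three flags and $n_Y$ terms from each sequence. Let $\epsilon(Y)$ be the sum of these terms. For $t\in\mathbb Q$, we define $t$-stability and $t$-semistability using the slope
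$$\frac{tk_Y+\epsilon(Y)}{n_Y},$$
testing only subobjects with $\theta=0$.

There is a projective moduli space $P(\alpha,t)$ of $t$-semistable flagged systems, with a morphism to $\widetilde G(\alpha)$. Indeed, $\widetilde G(\alpha)$ is a good quotient of a parameter scheme $R^{ss}$ \cite{KN}, and we take the relative GIT quotient of the bundle of triples of flags over $R^{ss}$. The linearisation is the usual one for parabolic structures, twisted by rational powers of $\det V$ and $\det E_{x_0}$ according to $t$. The numerical criterion \cite{GHH} involves only those one-parameter subgroups which have a limit in $R^{ss}$. These correspond to filtrations by subobjects with $\theta=0$, and so give the stated condition. Comparing definitions, we have
\begin{equation}\label{e:ends}
P(\alpha,t)=P(\alpha^\pm,0)\quad\text{for }\pm t\gg0,
\end{equation}
where $\alpha^+$ is slightly larger than $\alpha$ and $\alpha^-$ slightly smaller.

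We choose the parabolic weights generically, that is, outside finitely many hyperplanes, so that the following holds for all $t$. Two pieces carrying disjoint sets of parabolic weights have the same $t$-slope only if their ratios $k/n$ differ, and three such pieces never have the same $t$-slope. This condition is inherited by the pieces. A strictly $t$-semistable object then has exactly two Jordan--H\"older factors $Y$, $X$, which we label so that
\begin{equation}\label{e:label}
\frac{k_Y}{n_Y}>\frac kn>\frac{k_X}{n_X}.
\end{equation}
This occurs only for critical $\alpha$ and finitely many $t$.

At such a value, write $P^0=P(\alpha,t)$ and $P^\pm=P(\alpha,t^\pm)$. The morphisms $f^\pm:P^\pm\to P^0$ are isomorphisms over the stable locus. As a topological space, the complement of this locus is a disjoint union of products $P_1\times P_2$. Here $P_1\ni Y$ and $P_2\ni X$ are moduli spaces of flagged systems, all of whose points are $t$-stable.

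The fibre of $f^+$ over $(Y,X)$ is the projective space of non-split flagged extensions $0\to X\to\widehat X\to Y\to0$. Every extension of the underlying systems can be given flags, so this fibre is non-empty if $\Ext^1(Y,X)\ne0$. The same holds for $f^-$ with $X$ and $Y$ interchanged. Put
$$D(Y)=\{X\in P_2\mid(Y,X)\in f^+(P^+)\}.$$
This is a closed subset of $P_2$.

\begin{lemma}\label{l:wall}
Suppose that $k\le n$ and $\sigma>2$. Then $f^-$ is surjective. Each $D(Y)$ is non-empty and connected, and the determinant induces a surjection $\pi_1(D(Y))\to H_1(C,\ZZ)$, provided that $P_2$ has these three properties.
\end{lemma}

\pf By \eqref{e:label}, $k_X<n_X$. Since $\theta(X)=\theta(Y)=0$, the Riemann--Roch formula \cite[equation (8)]{BGMN} gives
$$\dim\Ext^1(X,Y)\ge(n_X-k_X)\bigl(n_Y(g-1)+\alpha k_Y\bigr)+k_X(\sigma n_Y-k_Y).$$
This is positive by Lemma \ref{l:k}, so $f^-$ is surjective.

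\subsubsection*{Case 1: $Y$ is not generated}
We show that $D(Y)=P_2$. As $D(Y)$ is closed, we need only consider a general point $X$ of a component of $P_2$. Forgetting the flags is a smooth morphism of stacks. So, by Proposition \ref{p:meet}(i), the kernel $N$ of the evaluation map of $X$ is mild.

Filter $X$ by $F\subset F\oplus\bO^s\subset X$, using its generated part, and filter $Y$ in the same way. Take $p=2$, $c_1=-1$ and $c_2=0$. Every morphism $Y_2\to X$ respects the filtrations, so $\coker\partial_{Y,X}$ embeds in $\Ext^1(Y,X)$. We have $n_F+s=k_X-\rk N$, and $n_F\le(g-1)\rk N$ by Lemma \ref{l:gen}(ii). Hence
$$w(X)=-n_F+(g-1)(n_X-k_X+\rk N)>0.$$
By Lemma \ref{l:wt} and Proposition \ref{p:key}(ii), $\Ext^1(Y,X)\ne0$.

\subsubsection*{Case 2: $Y$ is generated}
Write $0\to N_Y\to V_Y\otimes\bO\to Y\to0$. Here $N_Y\ne0$, because $\theta(Y)=0$. Since $\bO$ is projective, every extension $\widehat X$ of $Y$ by $X$ is the push-out along some $\psi:N_Y\to E_X$. Put $A=\bO^{k_X}\oplus N_Y$. Then $n_A=k-n_Y\le n_X$. So $X$, $\psi$ and a basis of $V_X$ define a point $\phi$ of the stack $\cH(A)$ for the type of $X$.

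Let $\cL$ parametrise the following data: a point of $\cH(A)$, flags making $X$ $t$-stable, and flags on $\widehat X$ inducing the given flags and parabolic weights on $X$ and $Y$. The morphism $\cL\to\cH(A)$ is smooth with irreducible or empty fibres. The stack $\cL$ is non-empty, as we may take $\psi=0$.

The non-split flagged extensions are the $t^+$-stable ones. They form an open substack $\cL^\circ$, whose image in $P_2$ is $D(Y)$. It contains the irreducible open substack $\cL^{\rm inj}$ where $\phi$ is injective. Indeed, if $\widehat X$ splits, then $\psi(N_Y)$ lies in the generated part of $X$.

We claim that every component of $\cL$ meets the closure of $\cL^{\rm inj}$. Take a general point of a component, with $\phi$ not injective, and let $I$ and $X^\flat$ be as in Proposition \ref{p:meet}(ii). Let $I_0$ be the largest subobject of $I$ with $\theta=0$. It is a subbundle of both $X$ and $X^\flat$, since these are $\alpha$-semistable, and it contains every proper subobject of $X^\flat$ with $\theta=0$. Transport the flags from $X$ to $X^\flat$ by an isomorphism of the fibres at $x_0$ which is the identity on $I_0$. Then $X^\flat$ is $t$-stable, because $X$ is. So the fibre of $\cL$ over $\phi^\flat$ is non-empty. As $\cL\to\cH(A)$ is open with irreducible fibres, this fibre lies both in the given component and in the closure of $\cL^{\rm inj}$. This proves the claim.

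The components of $\cL$ meeting $\cL^\circ$ therefore have non-empty connected union. The image of this union is $D(Y)$, because $D(Y)$ is closed. So $D(Y)$ is non-empty and connected.

Finally, $\phi\mapsto Q=\coker\phi$ is a smooth morphism with irreducible fibres from $\cL^{\rm inj}$ onto an open part of the smooth irreducible stack of sheaves with the rank and degree of $Q$. It is thus surjective on $\pi_1$. Since $\theta(Q)=-\theta(A)>0$, this stack contains a family $Q_0\oplus\cO_x$, $x\in C$, so its $\pi_1$ surjects onto that of the Jacobian. As $\det E_X=\det Q\otimes\det N_Y$, the last assertion follows. \qed

\begin{proposition}\label{p:flag}
Suppose that $0\le k\le n$, $(n,k)\ne(1,1)$ and $G(\alpha)\ne\emptyset$. Then $P(\alpha,t)$ is connected for all $t$, and $\det:P(\alpha,t)\to J^d$ is an isomorphism on $\pi_1$.
\end{proposition}

\pf Suppose first that $k=0$, or that $\alpha>\alpha_I$ is not critical. Then all points of $P=P(\alpha,t)$ are $t$-stable and injective. So $P$ is smooth and irreducible, since $\cX(\bO^k)$ is.

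If $k<n$, a general point consists of a stable bundle $Q$, an extension of $Q$ by $\cO^k$, and flags. The stable bundles with fixed determinant are parametrised by an open subset of an affine space. So the general fibre of $\det$ is unirational, and (T3) applies.

If $k=n$, the determinant of the evaluation map defines a surjection $P\to\operatorname{Sym}^dC$. Over a general divisor, a point is given by an element of $(\PP^{n-1})^d$ and flags. So (T3) applies again, and $\operatorname{Sym}^dC\to J^d$ is an isomorphism on $\pi_1$ because $d\ge2$.

We now argue by induction on $n$. By \eqref{e:ends}, any $P(\alpha,t)$ is reached from the case just treated by decreasing the parameters through finitely many walls. It is therefore enough to deduce the assertion for $P^0$ and $P^-$ from that for $P^+$.

We claim that $f^-$ is surjective and that $f^+(P^+)\to P^0$ is $1$-connected. If $\sigma\le2$, then $P^0$ is irreducible by Theorem \ref{t:conn}(ii) and has stable points, so both $f^\pm$ are surjective. If $\sigma>2$, the inductive hypothesis applies to $P_2$ by \eqref{e:exist}, and we can use Lemma \ref{l:wall}. Let $D=f^+(P^+)\cap(P_1\times P_2)$. By (T1), $D\to P_1$ is $1$-connected. Moreover each $\pi_1(D(Y))$ surjects onto $\pi_1(P_2)\cong H_1(C,\ZZ)$. So $D\to P_1\times P_2$ is $1$-connected, and the claim follows from (T2).

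The non-empty fibres of $f^\pm$ are projective spaces. By (T1), $P^0$ and $P^-$ are connected and we have
$$\pi_1(P^+)\twoheadrightarrow\pi_1(P^0)\cong\pi_1(P^-).$$
These maps commute with the determinant. Since $\pi_1(P^+)\to\pi_1(J^d)$ is an isomorphism, so are the other two maps to $\pi_1(J^d)$. \qed

\begin{theorem}\label{t:pi1}
Let $n\ge2$ and $0<k\le n$, and assume \eqref{e:cond}. Then $\widetilde G(\alpha)$ is connected, and $\det:\widetilde G(\alpha)\to J^d$ is an isomorphism on $\pi_1$.
\end{theorem}

\pf We may assume that $\alpha$ is rational. Consider first the parabolic weights $\frac{n+1}2-i$, $1\le i\le n$, for each flag. An $r$-dimensional subspace of $E_{x_0}$ lying in Schubert cells of codimensions $b_1,b_2,b_3$ has total weight $b_1+b_2+b_3-\frac32r(n-r)$. For three general flags, $b_1+b_2+b_3\le r(n-r)$ by Kleiman's transversality theorem. The total weight is then negative for $0<r<n$. So general flags make any $\alpha$-semistable system $0$-stable, and this remains true for nearby generic parabolic weights.

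With this choice, $P(\alpha,0)\to\widetilde G(\alpha)$ is surjective. Its fibres are connected: the fibres of $R^{ss}\to\widetilde G(\alpha)$ are connected, and the space of $0$-semistable flags maps onto $R^{ss}$ smoothly with irreducible fibres. By (T1), $\pi_1(P(\alpha,0))\to\pi_1(\widetilde G(\alpha))$ is surjective. Its composite with $\det$ is an isomorphism by Proposition \ref{p:flag}, and the theorem follows. \qed

\section{Picard groups and second homotopy groups}\label{s:pic}

In this section we assume \eqref{e:cond}, with $k>0$ and $m=n-k\ge2$. Thus $\sigma>0$. Put $h=d+m(g-1)$. The condition $k<n+\frac1g(d-n)$ is equivalent to $k<h$.

Let $\cY$ be the stack of injective systems for which $Q=E/(V\otimes\cO)$ is a semistable bundle. Since $h^0(Q^*)=0$ and $h^1(Q^*)=h$, it is a vector bundle with fibre $H^1(Q^*)\otimes V$ over $\operatorname{Bun}^{ss}_{m,d}\times BGL(k)$.

\begin{lemma}\label{l:two}
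If $k<h$, the systems which are not $\alpha$-stable have codimension at least $2$ in $\cY$.
\end{lemma}

\pf A system which is stable for $\alpha^-$ and $\alpha^+$ is $\alpha$-stable, so we may assume that $\sigma\ne1$. The locus $h^0(E^*)\ne0$ is that on which the $k$ extension classes are dependent. It has codimension $h-k+1\ge2$, so we may discard it.

Take $A=A_1=\bO^k$. As $\mu^+(A)<0$, a system which is not $\alpha$-stable has a bad subobject. By Lemma \ref{l:codim}, it suffices to show that $\delta=\dim\coker\partial_{Y,B}\ge2$ whenever $Y\subset X$ is bad and $B=X/Y$ has $\mu^+(B)\le0$. Note that $R=Y/(Y\cap A)$ is a non-zero subsheaf of $Q$, so its rank $\rho$ is positive.

\subsubsection*{Case 1: $\sigma>1$}
Take $c_1=0$, as Lemma \ref{l:wt}(iii) allows. If $k_B>0$, Proposition \ref{p:key}(i) gives $\delta>n_B\rho(g-1)\ge1$. If $k_B=0$, then $A\subset Y$, $T=0$ and $\theta(R)\ge\sigma k>0$. Now \eqref{e:rr} gives $\delta>1$.

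\subsubsection*{Case 2: $\sigma<1$}
We argue as in \cite[section 6]{BGMMN}. Let $Y$ and $B$ have types $(n_1,d_1,k_1)$ and $(n_2,d_2,k_2)$, and put $m_i=n_i-k_i$. No non-zero section in $V_B$ vanishes anywhere, since it would give a subobject with $\theta\ge1-\sigma>0$. Hence $Y\cap A=\bO^{k_1}$, and $R$ is a subbundle of $Q$ of rank $m_1$ and degree $d_1$. Since $h^0(E_B^*)=0$, we have $m_2>0$ and $k_2\le h_2:=d_2+m_2(g-1)$ \cite[Lemma 2.10]{BGMMN}.

Put $\Delta=m_1k_2-m_2k_1$. The semistability of $Q$ gives
\begin{equation}\label{e:delta}
0\ge m_2d_1-m_1d_2=m\theta(Y)-\sigma\Delta,
\end{equation}
so $\Delta\ge0$. As $\dim T=k_1k_2$, Riemann--Roch gives
\begin{align*}
\delta&\ge m_1n_2(g-1)+n_2d_1-m_1d_2-k_1k_2\\
&=(g-1)(m_1m_2+\Delta)+n\theta(Y)+\alpha\Delta+k_1(h_2-k_2).
\end{align*}
If $\Delta>0$, this is at least $2$. If $\Delta=0$, then \eqref{e:delta} shows that the two types are proportional. Then $k_1>0$ and $h_2-k_2=\frac{m_2}m(h-k)>0$, so again $\delta\ge2$. \qed

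\begin{theorem}\label{t:pi2}
If $k<h$, then $\pi_1(U(\alpha))\cong H_1(C,\ZZ)$,
$$\pi_2(U(\alpha))\cong\ZZ^2\times\ZZ_q\qquad\text{and}\qquad\Pic U(\alpha)\cong\Pic J^d\times\ZZ^2.$$
\end{theorem}

\pf Let $\cU$ be the stack of injective $\alpha$-stable systems, which is a $\CC^*$-gerbe over $U(\alpha)$. In the stack of sheaves of rank $m$ and degree $d$, those with torsion have codimension $m$, and the unstable bundles have codimension at least $(m-1)(g-1)+1$. By this and Lemma \ref{l:two}, the smooth stacks $\cU$ and $\cY$ agree outside codimension $2$. Hence $\cU$ has the same $\pi_1$, $\pi_2$ and $\Pic$ as $\operatorname{Bun}_{m,d}\times BGL(k)$.

The stack $\operatorname{Bun}_{m,d}$ has the homotopy type of a component of $\operatorname{Map}(C,BU(m))$ \cite{AB}. For $m\ge2$, the map $BU(m)\to BU$ is $5$-connected. So this component has $\pi_1\cong K^{-1}(C)\cong H_1(C,\ZZ)$ and $\pi_2\cong K^{-2}(C)$. By Bott periodicity, $K^{-2}(C)\cong K^0(C)$, which rank and degree identify with $\ZZ^2$. Thus $\pi_2(\cU)\cong\ZZ^2\times\ZZ$.

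The generator of $\pi_2(B\CC^*)$ maps to the class of the family obtained by tensoring a fixed pair $(Q,V)$ with the Hopf bundle on $S^2$. This class is $(m,d,k)$. The homotopy sequence of $B\CC^*\to\cU\to U(\alpha)$ now gives $\pi_1(U(\alpha))\cong\pi_1(\cU)$ and
$$\pi_2(U(\alpha))\cong\ZZ^3/\ZZ(m,d,k)\cong\ZZ^2\times\ZZ_q.$$

Finally, $\Pic\operatorname{Bun}_{m,d}\cong\Pic J^d\times\ZZ^2$, where the second factor is generated by $\det Q_{x_0}$ and the determinant of cohomology \cite{DN,BH}. Adjoining $\det V$ gives $\Pic\cU\cong\Pic J^d\times\ZZ^3$. A line bundle descends to $U(\alpha)$ exactly when $\CC^*$ acts trivially on it. This is one non-trivial linear condition on $\ZZ^3$. \qed

\begin{proposition}\label{p:kummer}
Suppose that $g=2$, $m=2$, $d$ is even and $k=h$. Then $\pi_1(G(\alpha))$ is an extension of $H_1(C,\ZZ)$ by $\ZZ_4$, and $\pi_2(G(\alpha))$ has rank at least $6$.
\end{proposition}

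\pf Here $d=n-4<n$. By \cite[Proposition 7.1]{BGMMN}, both groups are therefore independent of $\alpha$, and we take $\alpha$ in the last chamber. By \cite[Proposition 3.1]{BGMMN}, each point of $G(\alpha)$ is then an extension of a semistable bundle $Q$ by $V\otimes\cO$, and $k=h$ forces $V=H^1(Q^*)^*$. A line subbundle of $Q$ of degree $d/2$ would give a subsystem of type $\frac12(n,d,k)$. So $Q$ is stable, and the same proposition identifies $G(\alpha)$ with the moduli space of stable bundles of rank $2$ and degree $d$.

By \cite{NR}, this is a fibre bundle over $J^d$ with fibre $\PP^3\setminus S$, where $S$ is a quartic surface with $16$ nodes. A general plane section of $S$ is smooth, so Zariski's theorem gives $\pi_1(\PP^3\setminus S)\cong\ZZ_4$. As $J^d$ is aspherical, the first assertion follows, and $\pi_2(G(\alpha))\cong\pi_2(\PP^3\setminus S)$.

Take the double cover of $\PP^3$ branched along $S$ and blow up its nodes. By \cite{Cl}, the result has $b_2=17+e$, where $16-e$ is the number of conditions which the nodes impose on quadrics. Thus $e\ge6$. Removing the ramification divisor and the $16$ exceptional divisors leaves an \'etale double cover of $\PP^3\setminus S$ with $b_2\ge6$. The universal cover is a finite cover of this space, so it also has $b_2\ge6$. The second assertion now follows from the Hurewicz theorem. \qed

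\end{document}
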